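\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{Problem}{Problem}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title[Compact sets of functions on Lindel\"of spaces]{Construction schemes: Compact sets of functions on Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Arhangel'skii asked whether every compact subspace of $C_p(X)$ has countable tightness when $X$ is Lindel\"of, and he proved that this is so under $PFA$. We obtain a negative answer from the capturing axiom $FCA$, and hence from $\Diamond$. For each $d\geq 1$ we build a topological group $G$ such that $G^d$ is hereditarily Lindel\"of and $C_p(G)$ contains a compact set of uncountable tightness. In a second example the compact set is a countable-to-one preimage of $\omega_1+1$. Both examples are consistent with Martin's axiom for Knaster partial orders and the failure of $CH$.
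\end{abstract}
\maketitle

In this paper we use construction schemes to settle an old problem about function spaces. For a Tychonoff space $X$, let $C_p(X)$ be the space of continuous real functions on $X$ with the topology of pointwise convergence. By the Arhangel'skii--Pytkeev theorem, $C_p(X)$ has countable tightness exactly when all finite powers of $X$ are Lindel\"of (see \cite{Arh}). If only $X$ is assumed to be Lindel\"of, the tightness of $C_p(X)$ may be uncountable, but its compact subspaces remain quite restricted. For instance, none of them is homeomorphic to $\omega_1+1$. This leads to the following question.
\begin{center}
\emph{If $X$ is Lindel\"of and $K\subseteq C_p(X)$ is compact, must $K$ have countable tightness?}
\end{center}

The question is Problem IV.11.12$'$ in the book of A. V. Arhangel'skii \cite{Arh} and Problem 4.5.1 in that of V. V. Tkachuk \cite{Tka}. It is posed again in a preprint of E. Reznichenko from November 2026 \cite{Rez}, from which we take these numbers. Arhangel'skii proved that the Proper Forcing Axiom ($PFA$) gives a positive answer (see \cite[Section IV.11]{Arh}). Related consequences of Martin's axiom can be found in \cite{OR}. As far as we know, no counterexample was available in any model of set theory.\\

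Our tool is the method of \emph{construction schemes}, introduced by S. Todor\v{c}evi\'c in \cite{Tod} and developed by J. A. Cruz Chapital, O. Guzm\'an and Todor\v{c}evi\'c in \cite{CGT}. An object of size $\omega_1$ is obtained in $\omega$ steps, each of which glues together many copies of one finite structure. The Fully Capturing Axiom ($FCA$) guarantees that every uncountable family of finite sets has members in corresponding positions of all the copies of some step. Each copy can therefore be given its own task, as in the constructions of entangled sets and Suslin trees in \cite{CGT}. The axiom follows from $\Diamond$ by \cite{CGT}, and it holds after adding $\omega_1$ Cohen reals by \cite{KL}. We obtain the following.

\begin{enumerate}
\item \textbf{A hereditarily Lindel\"of group.} Under $FCA$, for each $d\geq 1$ there is a group $G$ with $G^d$ hereditarily Lindel\"of which has a compact set of continuous characters of uncountable tightness (Theorem \ref{main}). Thus the question is independent of $ZFC$, provided that $PFA$ is consistent. Moreover, no fixed finite power can replace ``all finite powers'' in the Arhangel'skii--Pytkeev theorem, even for compact sets of functions. Hereditarily Lindel\"of groups with a non-Lindel\"of square exist in $ZFC$ by work of Y. Peng and L. Wu \cite{PW}. What is new here is the compact set.

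\item \textbf{A countable-to-one preimage of $\omega_1+1$.} Under $FCA$, there is a hereditarily Lindel\"of space $X$ and a compact $K\subseteq C_p(X)$ which maps onto $\omega_1+1$ with countable fibers (Theorem \ref{fibers}). So a counterexample can be very close to the excluded space $\omega_1+1$.

\item \textbf{A fragment of Martin's axiom.} It is asked in \cite{Rez} what happens under $MA(\omega_1)$. We do not decide this, but we show that Martin's axiom for Knaster partial orders does not give a positive answer (Theorem \ref{knaster}).
\end{enumerate}

A familiar way of making a function space hereditarily Lindel\"of is to require that points repeat their behaviour from one copy to the next. Amalgamations of this kind appear in \cite{BGT}, \cite{LT} and \cite{Tod}. Exact repetition would make all finite powers Lindel\"of, so we cannot afford it. Instead, we ask each copy to repeat only $d$ linear equations. To keep these equations solvable at the next step, we must also add points which break the rule. The main difficulty is that compactness could then produce points which break it infinitely often. We prevent this by means of a bounded weight which increases at every violation.\\

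Section \ref{prelim} fixes the notation and Section \ref{schemes} contains what we need about construction schemes. The compact space is built in Section \ref{zfc}, with no extra axiom. Capturing is applied in Section \ref{beyond}. We end with some problems.

\section{Notation and preliminaries}\label{prelim}

All spaces are Tychonoff. A space has \emph{countable tightness} if every point in the closure of a set $A$ is in the closure of a countable subset of $A$. If a space is not hereditarily Lindel\"of, then there are points $y_\nu$ and neighbourhoods $U_\nu$ of $y_\nu$, for $\nu<\omega_1$, such that $y_\mu\notin U_\nu$ whenever $\nu<\mu$.

A natural number is the set of its predecessors. We identify a finite set of ordinals $F$ with its increasing enumeration $F:|F|\longrightarrow F$. So if $p$ is a function on $\omega_1$, then $p\circ F$ is the restriction of $p$ to $F$, moved to $|F|$.

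Fix an integer $d\geq 1$. Let $\mathbb{F}_2$ be the field with two elements and let $V=\mathbb{F}_2^{d+1}$, with the usual dot product. If $p$ and $v$ are $V$-valued functions with the same domain and $\supp v=\{i\,|\,v(i)\neq 0\}$ is finite, we put
$$\langle p,v\rangle=\sum_i p(i)\cdot v(i)\in\mathbb{F}_2.$$
Bold letters denote $d$-tuples $\bv=(v_0,\dots,v_{d-1})$ of finitely supported functions. Both $\langle p,\bv\rangle\in\mathbb{F}_2^d$ and $\bv\circ F$ are computed coordinatewise, and $\supp\bv=\bigcup_{t<d}\supp v_t$.

The next fact is known (see \cite{Arh}). It is not needed for the construction, but we will use it to draw some consequences.

\begin{proposition}\label{ordinal}
If $X$ is Lindel\"of, then $\omega_1+1$ does not embed in $C_p(X)$.
\end{proposition}
\begin{proof}
Suppose $\alpha\mapsto f_\alpha$ is an embedding. After a translation, $f_{\omega_1}=0$. For each limit $\alpha<\omega_1$ choose $x_\alpha\in X$, a rational $\varepsilon_\alpha>0$ and $\lambda_\alpha<\alpha$ such that $|f_\xi(x_\alpha)|\geq\varepsilon_\alpha$ for all $\xi\in(\lambda_\alpha,\alpha]$. By pressing down, $(\varepsilon_\alpha,\lambda_\alpha)$ has a constant value $(\varepsilon,\lambda)$ on an unbounded set. The closed sets
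$$Z_\beta=\{x\in X\,|\,\forall \xi\in(\lambda,\beta]\ (|f_\xi(x)|\geq\varepsilon)\},\qquad \beta<\omega_1,$$
are then nonempty and decreasing, so they have a common point $x$. But $\xi\mapsto f_\xi(x)$ is discontinuous at $\omega_1$, a contradiction.
\end{proof}

\section{Construction schemes}\label{schemes}

The material of this section comes from \cite{CGT} and \cite{Tod}.

\begin{definition}[Type]
A type is a sequence $\{(m_k,n_{k+1},r_{k+1})\}_{k\in\omega}$ of triples of natural numbers in which $m_0=1$, every natural number occurs infinitely often as $r_{k+1}$, and for all $k$
$$n_{k+1}\geq 2,\qquad r_{k+1}<m_k,\qquad m_{k+1}=r_{k+1}+(m_k-r_{k+1})n_{k+1}.$$
\end{definition}

\begin{definition}[Construction scheme]\label{scheme}
A construction scheme of a given type is a family $\F=\bigcup_{k\in\omega}\F_k$ of finite subsets of $\omega_1$ such that:
\begin{enumerate}[label=$(\arabic*)$]
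\item every finite subset of $\omega_1$ is contained in a member of $\F$,
\item the members of $\F_k$ have size $m_k$,
\item if $E,F\in\F_k$, then $E\cap F$ is an initial segment of both $E$ and $F$,
\item each $F\in\F_{k+1}$ is the union of sets $F_j\in\F_k$, for $j<n_{k+1}$, which form a $\Delta$-system whose root $R$ has size $r_{k+1}$ and satisfies
$$R<F_0\backslash R<\dots<F_{n_{k+1}-1}\backslash R.$$
\end{enumerate}
We call the sets $F_j$ the pieces of $F$.
\end{definition}

For $j<n_{k+1}$ define $e_j:m_k\longrightarrow m_{k+1}$ by
$$e_j(i)=\begin{cases}i&\text{if }i<r_{k+1},\\ i+j(m_k-r_{k+1})&\text{otherwise.}\end{cases}$$
The value of $k$ will be clear from the context. Note that $\ran e_0=m_k$, and that $F\circ e_j=F_j$ for every $F\in\F_{k+1}$.

\begin{lemma}[\cite{CGT}]\label{descend}
If $E\subsetneq F$ are members of $\F$, then $E$ is contained in a piece of $F$. Consequently, $E$ is reached from $F$ by passing to a piece finitely many times.
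\end{lemma}
\begin{proof}
Say $E\in\F_k$ and $F\in\F_l$. Comparing sizes, $k<l$. Take $j$ with $\max E\in F_j$. Repeated use of (4) gives $E'\in\F_k$ with $\max E\in E'\subseteq F_j$. By (3), $E\subseteq E'$.
\end{proof}

\begin{definition}
A scheme $\F$ is fully capturing if for every uncountable $\mathcal{S}\subseteq[\omega_1]^{<\omega}$ there are arbitrarily large $k$ for which we can find $F\in\F_{k+1}$ and $a\subseteq m_k$ such that $a\not\subseteq r_{k+1}$ and $F_j[a]\in\mathcal{S}$ for all $j<n_{k+1}$. The axiom $FCA$ says that fully capturing schemes exist for all types.
\end{definition}

\begin{theorem}[\cite{CGT}]\label{diamond}
$\Diamond$ implies $FCA$.
\end{theorem}

From now on we fix a type with
$$n_{k+1}>|V|^{d\,m_k}\quad\text{for all }k.$$
To get one, choose first the numbers $r_{k+1}\leq k$, and then $n_{k+1}$ and $m_{k+1}$ by recursion. For each $k$, list all the $d$-tuples of elements of $V^{m_k}$, with repetitions allowed, as
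$$\{\bv^{k,j}\,|\,0<j<n_{k+1}\}.$$
The tuple $\bv^{k,j}$ is the task of the $j$-th piece. Finally, let $\F$ be a construction scheme of this type.

\section{The construction in ZFC}\label{zfc}

\subsection{Finite approximations}
The compact space will be a subset of $V^{\omega_1}$. We begin by describing the restrictions of its points to the members of $\F$.

\begin{definition}
A $k$-code is a triple $c=(\delta,S,\sigma)$ where $\delta<m_k$, $S$ is a subset of $[\delta,m_k)$ with at most $d$ elements, and $\sigma$ is a partial function from $S$ to $V\backslash\{0\}$. We say that $c$ starts at $\delta$. The weight of $c$ is
$$\|c\|=|S|+|\dom\sigma|\leq 2d.$$
\end{definition}

The set $S$ reserves some positions, and $\sigma$ prescribes values at some of them. To each $k$-code $c=(\delta,S,\sigma)$ we will assign a function $p^k_c\in V^{m_k}$ in such a way that:
\begin{enumerate}[label=(\alph*)]
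\item $p^k_c(i)=0$ if and only if $i<\delta$,
\item $p^k_c(i)=\sigma(i)$ for each $i\in\dom\sigma$,
\item for fixed $\delta$ and $S$, the value $p^k_c(i)$ depends only on $\sigma|_{i+1}$.
\end{enumerate}
These conditions allow us to solve $d$ linear equations without using the value $0$ from $\delta$ on.

\begin{lemma}\label{interpolation}
Suppose that the functions $p^k_c$ have been defined for some $k$ and satisfy {\rm (a)}, {\rm (b)} and {\rm (c)}. Let $\delta<m_k$, let $q\in V^{m_k}$ vanish below $\delta$, and let $\bv$ be a $d$-tuple from $V^{m_k}$. Then there is a $k$-code $c$ starting at $\delta$ such that $\langle p^k_c,\bv\rangle=\langle q,\bv\rangle$.
\end{lemma}
\begin{proof}
Neither side of the equation depends on the values of $\bv$ below $\delta$, so assume that these are $0$. Let $W$ be the linear span of the entries of $\bv$, and put
$$S=\{\max(\supp w)\,|\,w\in W\backslash\{0\}\}\subseteq[\delta,m_k).$$
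Vectors whose supports have different maxima are independent, so $|S|\leq d$.

We define $\sigma:S\longrightarrow V\backslash\{0\}$ in increasing order, and we write $p$ for the resulting function $p^k_{(\delta,S,\sigma)}$. When $\sigma(i)$ is chosen, we will ensure that $\langle p,w\rangle=\langle q,w\rangle$ for all $w$ in
$$W_i=\{w\in W\,|\,\supp w\subseteq i+1\}.$$
By (c), later choices do not disturb this.

Let $i\in S$ and suppose that $\sigma|_i$ is known. By (c), so is $p|_i$. Consider the linear functional on $W_i$ given by
$$\lambda(w)=\langle q,w\rangle-\sum_{h<i}p(h)\cdot w(h).$$
If $w\in W_i$ and $w(i)=0$, then either $w=0$ or $w\in W_{i'}$ for some $i'\in S\cap i$. In both cases $\lambda(w)=0$. Hence $\lambda$ factors through the map $w\mapsto w(i)$, whose range is a subspace $U\subseteq V$ of dimension at most $d$. It follows that
$$\{u\in V\,|\,\forall w\in W_i\ (u\cdot w(i)=\lambda(w))\}$$
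is a coset of $U^\perp$. Since $\dim V=d+1$, this coset has at least two elements. Let $\sigma(i)$ be a nonzero one. By (b), $p(i)=\sigma(i)$, which gives the required equations on $W_i$.

Every nonzero element of $W$ lies in some $W_i$, so the code $(\delta,S,\sigma)$ works.
\end{proof}

We now define the functions $p^k_c$ by recursion on $k$.\\

\noindent(Base step) Here $m_0=1$. Fix $u_*\in V\backslash\{0\}$. Let $p^0_c(0)$ be $\sigma(0)$ if this is defined, and $u_*$ otherwise. Conditions (a), (b) and (c) are clear.\\

\noindent(Recursion step) Write $r=r_{k+1}$ and let $c=(\delta,S,\sigma)$ be a $(k+1)$-code. For $j<n_{k+1}$ put
$$S_j=e_j^{-1}[S],\qquad \sigma_j=\sigma\circ e_j,$$
so that $\sigma_j$ is a partial function on $S_j$. We will define functions $q_j\in V^{m_k}$ which all agree below $r$. Then $p^{k+1}_c$ is the unique function satisfying
$$p^{k+1}_c\circ e_j=q_j\quad\text{for all }j<n_{k+1}.$$
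Whenever $\delta\in\ran e_j$, we also name a particular $k$-code $c_j$ with $q_j=p^k_{c_j}$.\\

\noindent\textbf{Case 1:} $\delta<r$. Let $T=\bigcup_jS_j$. Let $\tau_j$ be the function on $\dom\sigma_j\cup\dom\sigma_0$ which agrees with $\sigma_j$ on $\dom\sigma_j$ and with $\sigma_0$ elsewhere. Each element of $S$ gives rise to exactly one element of $T$, so
\begin{equation}\label{sizes}
|T|\leq|S|\quad\text{and}\quad|\dom\tau_j|\leq|\dom\sigma|.
\end{equation}
Thus $c_j=(\delta,T,\tau_j)$ is a $k$-code, and we put $q_j=p^k_{c_j}$. Every $\tau_j$ restricts to $\sigma|_r$ below $r$. By (c), the $q_j$ agree below $r$.\\

\noindent\textbf{Case 2:} $\delta\geq r$. There are unique $l<n_{k+1}$ and $\delta'\in[r,m_k)$ with $\delta=e_l(\delta')$. Put $q_j=0$ for $j<l$, and $q_l=p^k_{c_l}$ where $c_l=(\delta',S_l,\sigma_l)$. For $j>l$ there are two possibilities.
\begin{enumerate}[label=(\roman*)]
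\item If $l=0$ and $S\subseteq m_k$, use Lemma \ref{interpolation} to choose a $k$-code $c'$ starting at $r$ such that
$$\langle p^k_{c'},\bv^{k,j}\rangle=\langle q_0,\bv^{k,j}\rangle,$$
and put $q_j=p^k_{c'}$. We make this choice depend only on $k$, $j$ and $q_0$.
\item Otherwise, put $q_j=p^k_{(r,S_j,\sigma_j)}$.
\end{enumerate}
In this case all the $q_j$ vanish below $r$.\\

Let us check the three conditions for $k+1$. Condition (a) follows from (a) for $k$ and the choice of the starting points. For (b), suppose $e_j(i)\in\dom\sigma$. In Case 1 we have $q_j(i)=\tau_j(i)=\sigma(e_j(i))$. In Case 2, either $j=l$, or $j>l$ and (ii) applies. Either way $q_j(i)=\sigma_j(i)=\sigma(e_j(i))$.

For (c), observe that the division into cases and the sets $T$ and $S_j$ depend only on $\delta$ and $S$. The restriction of $\sigma$ to $e_j(i)+1$ determines both $\sigma_j|_{i+1}$ and $\sigma_0|_{i+1}$. By (c) for $k$, it therefore determines $q_j(i)$, unless $q_j$ was defined by (i). If $q_j$ was defined by (i) and $i<r$, then $q_j(i)=0$. If it was defined by (i) and $i\geq r$, then $e_j(i)\geq m_k$, so that restriction is all of $\sigma$. This completes the recursion.

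\begin{lemma}\label{weights}
Let $c$ be a $(k+1)$-code starting at $\delta$, and let $p=p^{k+1}_c$.
\begin{enumerate}[label=$(\arabic*)$]
\item If $\delta\in\ran e_j$, then $\|c_j\|\leq\|c\|$.
\item If $\delta\in\ran e_0$ and $\|c_0\|=\|c\|$, then
$$\langle p\circ e_j,\bv^{k,j}\rangle=\langle p\circ e_0,\bv^{k,j}\rangle\quad\text{whenever }0<j<n_{k+1}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
In Case 1, part (1) follows from \eqref{sizes}. Note that $\tau_0=\sigma_0$. So if $\|c_0\|=\|c\|$, then $|\dom\sigma_0|=|\dom\sigma|$, which means that $\dom\sigma\subseteq m_k$. For $j>0$ we then have $\sigma_j=\sigma|_r\subseteq\sigma_0$. Hence $\tau_j=\sigma_0$ and $q_j=q_0$, which gives (2).

In Case 2, only $j=l$ is relevant to (1), and we have $|S_l|\leq|S|$ and $|\dom\sigma_l|\leq|\dom\sigma|$. The hypotheses of (2) give $l=0$ and $|S_0|=|S|$. So (i) applies, and (2) holds by the choice of $q_j$.
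\end{proof}

\subsection{The compact space}
Let $P_k$ consist of the zero function on $m_k$ and all the functions $p^k_c$. By construction, $p\circ e_j\in P_k$ whenever $p\in P_{k+1}$. Define
$$K=\{p\in V^{\omega_1}\,|\,\forall k\in\omega\ \forall F\in\F_k\ (p\circ F\in P_k)\}.$$
Each requirement involves finitely many coordinates, so $K$ is a closed subset of the compact space $V^{\omega_1}$. It contains the zero function. For $p\in K$ let $b(p)=\min(\supp p)$, with $b(0)=\omega_1$. Since any two countable ordinals lie in a member of $\F$, condition (a) gives
\begin{equation}\label{tail}
p(\beta)\neq 0\quad\text{if and only if}\quad b(p)\leq\beta
\end{equation}
for all $p\in K$ and $\beta<\omega_1$.

\begin{lemma}\label{seeds}
For all $\alpha<\omega_1$ and $u\in V\backslash\{0\}$ there is $p_{\alpha,u}\in K$ with $b(p_{\alpha,u})=\alpha$ and $p_{\alpha,u}(\alpha)=u$.
\end{lemma}
\begin{proof}
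Let $c[\delta]$ denote the code $(\delta,\{\delta\},\{(\delta,u)\})$. In both cases of the recursion, if $\delta=e_j(\delta')$ then $c[\delta]_j=c[\delta']$. For $F\in\F_k$ with $\alpha\in F$, define $p_F:F\longrightarrow V$ by
$$p_F\circ F=p^k_{c[\,|F\cap\alpha|\,]}.$$
By the previous observation and Lemma \ref{descend}, $p_F$ extends $p_E$ whenever $\alpha\in E\subseteq F$. The members of $\F$ containing $\alpha$ are cofinal in $[\omega_1]^{<\omega}$, so the union of the $p_F$ is a function $p\in V^{\omega_1}$. Any $E\in\F_k$ is contained in one of these members. Applying Lemma \ref{descend} again, we get $p\circ E\in P_k$. So $p\in K$, and (a) and (b) show that $p$ is as required.
\end{proof}

\begin{proposition}\label{tight}
The map $b:K\longrightarrow\omega_1+1$ is a continuous surjection, and $K$ has uncountable tightness.
\end{proposition}
\begin{proof}
By \eqref{tail}, the set $\{p\in K\,|\,b(p)\leq\beta\}$ is clopen for each $\beta<\omega_1$. So $b$ is continuous, and it is onto by Lemma \ref{seeds}. As $p_{\alpha,u}$ vanishes below $\alpha$, the point $0$ is in the closure of $K\backslash\{0\}$. On the other hand, let $A\subseteq K\backslash\{0\}$ be countable and take $\beta<\omega_1$ above $b[A]$. Then $\{p\in K\,|\,p(\beta)=0\}$ is a neighbourhood of $0$ disjoint from $A$.
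\end{proof}

The next lemma is the reason for introducing weights. It applies to every nonzero point of $K$, and not only to those that we have exhibited.

\begin{lemma}\label{anchor}
For each $p\in K\backslash\{0\}$ there is $E_p\in\F$ with the following property. If $F\in\F_{k+1}$, $E_p\subseteq F_0$ and $0<j<n_{k+1}$, then
$$\langle p\circ F_j,\bv^{k,j}\rangle=\langle p\circ F_0,\bv^{k,j}\rangle.$$
\end{lemma}
\begin{proof}
Let $\alpha=b(p)$. For $F\in\F_k$ with $\alpha\in F$, let $w(F)$ be the least weight of a $k$-code $c$ with $p\circ F=p^k_c$. By (a), every such code starts at $|F\cap\alpha|$, the position of $\alpha$ in $F$. Hence Lemma \ref{weights}(1) shows that $w(F_j)\leq w(F)$ whenever $\alpha\in F_j$. By Lemma \ref{descend},
$$w(E)\leq w(F)\quad\text{whenever }\alpha\in E\subseteq F.$$
Since $w$ is bounded by $2d$, we can choose $E_p\in\F$ containing $\alpha$ at which $w$ attains its maximum.

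Suppose $F\in\F_{k+1}$ and $E_p\subseteq F_0$. Then $w(F_0)=w(F)$. If $c$ is a code of least weight for $p\circ F$, we have
$$w(F_0)\leq\|c_0\|\leq\|c\|=w(F).$$
So $\|c_0\|=\|c\|$, and Lemma \ref{weights}(2) finishes the proof.
\end{proof}

\subsection{The group}
Let $G$ be the additive group of finitely supported functions from $\omega_1$ to $V$. We give it the coarsest topology in which the homomorphism
$$\hat p:G\longrightarrow\mathbb{F}_2,\qquad \hat p(v)=\langle p,v\rangle,$$
is continuous for every $p\in K$. Here $\mathbb{F}_2$ is regarded as the discrete subspace $\{0,1\}$ of $\mathbb{R}$.

\begin{proposition}\label{group}
$G$ is a zero-dimensional Hausdorff topological group of size $\omega_1$, and $p\mapsto\hat p$ embeds $K$ in $C_p(G)$. The space $G^{d+1}$ is not Lindel\"of.
\end{proposition}
\begin{proof}
Given $v\neq0$, let $\alpha=\max(\supp v)$ and choose $u\in V$ with $u\cdot v(\alpha)=1$. Then $\langle p_{\alpha,u},v\rangle=1$. So $G$ is isomorphic to a topological subgroup of $\mathbb{F}_2^K$. For each $v\in G$, the value $\langle p,v\rangle$ depends on finitely many coordinates of $p$, so $p\mapsto\hat p$ is continuous. It is injective because $p$ can be recovered from the values of $\hat p$ at the vectors with one-point support. As $K$ is compact, it is an embedding.

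For $\gamma<\omega_1$, let $O_\gamma$ be the open set of those elements of $G^{d+1}$ all of whose entries are in the kernel of $\hat p_{\gamma,u_*}$. These sets cover $G^{d+1}$, since supports are finite. Given $\beta<\omega_1$, consider $d+1$ vectors supported at $\beta$ whose values there form a basis of $V$. By \eqref{tail}, this tuple lies in no $O_\gamma$ with $\gamma\leq\beta$. So there is no countable subcover.
\end{proof}

\section{Beyond ZFC}\label{beyond}

\subsection{A hereditarily Lindel\"of group}
We first isolate the consequence of capturing that we need. It makes no reference to $K$.

\begin{definition}
A marked tuple is a pair $(\bv,a)$ where $\bv\in G^d$ and $a$ is a nonempty finite subset of $\omega_1$ containing $\supp\bv$. We write $(\bv,a)\lhd(\bv',a')$ if there are $k\in\omega$, $F\in\F_{k+1}$ and $0<j<n_{k+1}$ such that
$$a\subseteq F_0,\qquad a'\subseteq F_j,\qquad \bv\circ F_0=\bv'\circ F_j=\bv^{k,j}.$$
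Let $(*)$ be the following statement: for every sequence $\{(\bv_\nu,a_\nu)\}_{\nu<\omega_1}$ of marked tuples in which the $\bv_\nu$ are pairwise distinct, there are $\nu<\mu$ with $(\bv_\nu,a_\nu)\lhd(\bv_\mu,a_\mu)$.
\end{definition}

\begin{lemma}\label{capture}
If $\F$ is fully capturing, then $(*)$ holds.
\end{lemma}
\begin{proof}
Passing to an uncountable subsequence, we may assume that $|a_\nu|$ and $\bv_\nu\circ a_\nu$ do not depend on $\nu$. The sets $a_\nu$ are then pairwise distinct. After refining once more, $\max a_\nu$ is strictly increasing in $\nu$.

By full capturing there are $F\in\F_{k+1}$, a set $a\subseteq m_k$ with $\max a\geq r_{k+1}$, and indices $\nu_j$ such that $a_{\nu_j}=F_j[a]$ for all $j<n_{k+1}$. For $j>0$ we have $\max a_{\nu_0}<\max a_{\nu_j}$, so $\nu_0<\nu_j$. The tuples $\bv_{\nu_j}\circ F_j$ vanish outside $a$, and they agree on $a$ by the first refinement. So they are all equal to a single $d$-tuple $\bw$ from $V^{m_k}$. Choose $j>0$ with $\bw=\bv^{k,j}$. Then $(\bv_{\nu_0},a_{\nu_0})\lhd(\bv_{\nu_j},a_{\nu_j})$.
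\end{proof}

\begin{proposition}\label{HL}
If $(*)$ holds, then $G^d$ is hereditarily Lindel\"of.
\end{proposition}
\begin{proof}
Suppose not. Then there are $\bv_\nu\in G^d$ and finite sets $A_\nu\subseteq K\backslash\{0\}$, for $\nu<\omega_1$, such that the basic neighbourhoods
$$U_\nu=\{\bw\in G^d\,|\,\forall p\in A_\nu\ (\langle p,\bw\rangle=\langle p,\bv_\nu\rangle)\}$$
satisfy $\bv_\mu\notin U_\nu$ whenever $\nu<\mu$. In particular, the $\bv_\nu$ are pairwise distinct. Let $a_\nu$ be a nonempty finite set which contains $\supp\bv_\nu$ and the sets $E_p$ of Lemma \ref{anchor} for all $p\in A_\nu$.

By $(*)$ there are $\nu<\mu$ with $(\bv_\nu,a_\nu)\lhd(\bv_\mu,a_\mu)$. Let $k$, $F$ and $j$ witness this. For each $p\in A_\nu$ we have $E_p\subseteq F_0$, and therefore
$$\langle p,\bv_\mu\rangle=\langle p\circ F_j,\bv^{k,j}\rangle=\langle p\circ F_0,\bv^{k,j}\rangle=\langle p,\bv_\nu\rangle.$$
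This says that $\bv_\mu\in U_\nu$, a contradiction.
\end{proof}

Taking $\F$ fully capturing and combining Propositions \ref{tight}, \ref{group} and \ref{HL} with Lemma \ref{capture}, we reach our main result.

\begin{theorem}[FCA]\label{main}
For every $d\geq1$ there is a zero-dimensional Hausdorff topological group $G$ of size $\omega_1$ such that:
\begin{enumerate}[label=$(\arabic*)$]
\item $G^d$ is hereditarily Lindel\"of,
\item $C_p(G)$ contains a compact set of homomorphisms into $\mathbb{F}_2$ which has uncountable tightness and maps continuously onto $\omega_1+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $ZFC$ is consistent, it does not prove that compact subspaces of $C_p(X)$ have countable tightness for all Lindel\"of $X$. If $ZFC+PFA$ is consistent, this statement is independent of $ZFC$.
\end{corollary}
\begin{proof}
The statement fails in $L$ by Theorems \ref{diamond} and \ref{main}. It holds under $PFA$ by Arhangel'skii's theorem \cite{Arh}.
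\end{proof}

From Theorem \ref{main} and Proposition \ref{ordinal} we also get the following.

\begin{corollary}[FCA]
The class of compact spaces which embed in $C_p(X)$ for some Lindel\"of $X$ is not closed under continuous images.
\end{corollary}

\subsection{Countable fibers}
If we give up the group structure and take $d=1$, the compact space can be made much smaller.

\begin{theorem}[FCA]\label{fibers}
There are a zero-dimensional hereditarily Lindel\"of space $X$, a compact $K\subseteq C_p(X)$ of uncountable tightness, and a continuous surjection $b:K\longrightarrow\omega_1+1$ such that every fiber of $b$ is countable and the fiber of $\omega_1$ is a single point.
\end{theorem}
\begin{proof}
Take $d=1$ and $\F$ fully capturing. We repeat the construction with two changes:
\begin{itemize}
\item The list $\{\bv^{k,j}\}_{0<j<n_{k+1}}$ now consists of the vectors in $V^{m_k}$ with one-point support.
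\item In Case 1 we put $\tau_j=\bigcup_{i<n_{k+1}}\sigma_i$ for every $j$. As $|S|\leq1$, this is a partial function on $T$, and \eqref{sizes} still holds.
\end{itemize}
Conditions (a) and (b) are verified as before. We drop condition (c), which had two uses. The first was to make the $q_j$ agree below $r$ in Case 1, and now they are all equal. The second was Lemma \ref{interpolation}, which is now needed only for a vector $v$ with support $\{i\}$. If $i<\delta$, any code starting at $\delta$ works. If $i\geq\delta$, choose a nonzero $u\in\mathbb{F}_2^2$ with $u\cdot v(i)=q(i)\cdot v(i)$, and use the code $(\delta,\{i\},\{(i,u)\})$.

Lemma \ref{weights} remains true, its second part being automatic in Case 1. The proofs of Lemmas \ref{seeds} and \ref{anchor} and of Proposition \ref{tight} are unchanged. Topologize $G$ using the new $K$, and let $X\subseteq G$ be the set of vectors with one-point support. As in Proposition \ref{group}, $X$ is Hausdorff and zero-dimensional and $K$ embeds in $C_p(X)$. The proof of Lemma \ref{capture} gives $(*)$ for sequences from $X$, because the vector $\bw$ found there has one-point support. So $X$ is hereditarily Lindel\"of by the proof of Proposition \ref{HL}.

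It remains to count the points $p\in K$ with $b(p)=\alpha$, for a fixed $\alpha<\omega_1$. Suppose $\alpha\in F\in\F_{k+1}$. Either $\alpha$ lies in just one piece of $F$, or Case 1 applies and $p\circ F_j$ does not depend on $j$. So $p\circ F_j$ is the same for all pieces containing $\alpha$, and it can be computed from $p\circ F$. By Lemma \ref{descend}, whenever $\alpha\in E\subseteq F$ with $E,F\in\F$, the function $p\circ E$ is determined by $p\circ F$ and $|E|$. Any two members of $\F$ are contained in a third, so
$$t_k(p)=p\circ E,\quad\text{where }\alpha\in E\in\F_k,$$
does not depend on $E$. The sequence $\{t_k(p)\}_{k\in\omega}$ determines $p$.

Let $w_k$ be the least weight of a code for $t_k(p)$. By Lemma \ref{weights}(1) these numbers are nondecreasing, so they are eventually constant. We claim that if $w_{k+1}=w_k$, then $t_{k+1}(p)$ is determined by $t_k(p)$ and $\alpha$. Take a code $c=(\delta,S,\sigma)$ of least weight for $t_{k+1}(p)$. By Definition \ref{scheme}(3), the number $\delta$ depends only on $\alpha$ and $k$. In Case 1, all the $q_j$ are equal to $t_k(p)$. In Case 2 we have $q_l=t_k(p)$ and $q_j=0$ for $j<l$. Moreover $w_k\leq\|c_l\|\leq\|c\|=w_{k+1}$, so $S\subseteq\ran e_l$. Hence for $j>l$, either $l>0$ and $q_j=p^k_{(r,\emptyset,\emptyset)}$, or $l=0$ and $q_j$ was chosen in (i) as a function of $k$, $j$ and $q_0$. This proves the claim.

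Therefore $p$ is determined by the pair $(k,t_k(p))$, for any $k$ from which the weights are constant. There are only countably many such pairs.
\end{proof}

\subsection{Knaster partial orders}
A partial order is \emph{Knaster} if for every sequence of conditions $\{s_\nu\}_{\nu<\omega_1}$ there is an uncountable $I\subseteq\omega_1$ such that the $s_\nu$ with $\nu\in I$ are pairwise compatible.

\begin{theorem}\label{knaster}
The conclusions of Theorems \ref{main} and \ref{fibers} are consistent with $\mathfrak{c}=\omega_2$ together with Martin's axiom for Knaster partial orders.
\end{theorem}
\begin{proof}
Work in $L$ and fix the fully capturing schemes used above. There is a Knaster partial order $\mathbb{P}$ which forces $\mathfrak{c}=\omega_2$ and Martin's axiom for Knaster partial orders (see \cite{KT}). In the extension, each of our schemes is still a construction scheme on $\omega_1$. We keep the same functions $p^k_c$ and define $K$ and the topology of $G$ anew. Everything in Section \ref{zfc} applies, and the relation $\lhd$ has not changed. Capturing was used only to obtain $(*)$, so it suffices to see that $\mathbb{P}$ preserves $(*)$. The same argument will apply to the version of $(*)$ used in Theorem \ref{fibers}.

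Suppose that $s\in\mathbb{P}$ forces some sequence to be a counterexample to $(*)$. For each $\nu<\omega_1$ choose $s_\nu\leq s$ which decides the $\nu$-th term to be $(\bv_\nu,a_\nu)$. Take an uncountable $I$ on which these conditions are pairwise compatible. The tuples $\bv_\nu$ with $\nu\in I$ are then pairwise distinct. By $(*)$ in the ground model, there are $\nu<\mu$ in $I$ with $(\bv_\nu,a_\nu)\lhd(\bv_\mu,a_\mu)$. A common extension of $s_\nu$ and $s_\mu$ contradicts the choice of $s$.
\end{proof}

\section{Final remarks and open problems}

The last proof needs uncountably many pairwise compatible conditions, so it does not extend to all $ccc$ partial orders. The following question from \cite{Rez} (see also \cite[Problem 4.5.2]{Tka}) is left open.

\begin{Problem}
Does $MA(\omega_1)$ imply that compact subspaces of $C_p(X)$ have countable tightness for every Lindel\"of $X$?
\end{Problem}

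The conclusion of Theorem \ref{fibers} does not follow from $CH$. For a space $K$ as in that theorem, $b^{-1}[\omega_1]$ is first countable, countably compact and not compact, and $K$ is its one-point compactification. T. Eisworth and P. Nyikos \cite{EN} proved that it is consistent with $CH$ that every first countable, countably compact, noncompact space contains a copy of $\omega_1$. Such a copy is closed in $b^{-1}[\omega_1]$, so $K$ would contain $\omega_1+1$, contradicting Proposition \ref{ordinal}. This argument uses the countability of the fibers, and it says nothing about Theorem \ref{main}.

\begin{Problem}
Does $CH$ imply that there is a Lindel\"of space $X$ such that $C_p(X)$ has a compact subspace of uncountable tightness?
\end{Problem}

Finally, our construction assigns a different piece to each tuple, so the number of pieces captured is unbounded. The axioms $CA_n$ of \cite{CGT} capture only $n$ pieces at a time.

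\begin{Problem}
Does the conclusion of Theorem \ref{main} follow from $CA_n$ for some $n$?
\end{Problem}

\end{document}
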